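\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\renewcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{The ultimate limit of superfocusing between two nearly touching metallic particles with nonlocal response}
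\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Between two perfect conductors at distance $\ep$ the electric field grows like $|\ep\ln\ep|^{-1}$. In a real metal the induced charge fills a layer of positive thickness $\delta$, and this is expected to stop the growth. We determine where it stops, for two smooth convex particles and the full Maxwell equations coupled to the hydrodynamic Drude model. We prove a bound which is uniform in the gap and in the frequency. We also prove a pointwise asymptotic formula, valid from the static regime through the gap-plasmon resonances, in which $\ep$ is replaced by $\ep+2\delta$. Together they give the largest attainable field with its exact constant. For two unit spheres with a fixed damping rate, the supremum of the enhancement over all small gaps and all frequencies below any fixed bound is asymptotic to $\pi^2/(3\delta|\ln\delta|)$. If the damping may vary, subject to a bound $Q_0$ on the quality factor, this value is multiplied by $2Q_0+O(1)$.
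\end{abstract}

\section{Introduction}

Light falling on two closely spaced metallic particles is concentrated in the gap between them. This superfocusing underlies surface-enhanced Raman spectroscopy, where one wants the field to be as large as possible. It is therefore a basic question how large the field can become when both the gap and the frequency are at our disposal. Experiments and computations indicate that a limit is set by the nonlocal response of the conduction electrons \cite{Cir}. In this paper we compute that limit.

Let $D=D_1\cup D_2\subset\RR^3$ be the union of the two particles and let $\ep$ be their distance. Lengths are measured in units of the particle size, and frequencies in units of the plasma frequency. In the hydrodynamic Drude model, the electric field $E$ and the polarization $P$, which vanishes outside $D$, satisfy
\begin{equation}\label{model}
\begin{cases}
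\nabla\times\nabla\times E-\kappa^2(E+P)=0&\mbox{in }\RR^3,\\
\delta^2\nabla(\dv P)+\lambda P+E=0&\mbox{in }D,\\
P\cdot\nu=0&\mbox{on }\partial D,\\
E-p\,e^{i\kappa d\cdot x}\mbox{ is outgoing}.
\end{cases}
\end{equation}
Here $\nu$ is the outward normal, $p\in\CC^3$ and $d\in\RR^3$ are orthogonal unit vectors, and $\delta>0$ is the screening length. In terms of the frequency $\omega>0$ and the damping rate $\gamma>0$ we set
$$\lambda=\omega(\omega+i\gamma),\qquad \kappa=\kappa_p\,\omega,\qquad Q=\frac{|\lambda|}{\Im\lambda}=\sqrt{1+\omega^2/\gamma^2},$$
where $\kappa_p>0$ is a fixed constant. We call $Q$ the quality factor. For $\delta=0$ one has the local Drude model with permittivity $1-1/\lambda$. Letting also $\omega\to0$ leads formally to the electrostatics of perfect conductors in the external potential $H(x)=p\cdot x$.

The last problem is well understood. Its generic blow-up rate is $|\ep\ln\ep|^{-1}$ \cite{BLY}. Asymptotic formulas were obtained for spheres by Kang, Lim and Yun \cite{KLY} and by Lim and Yu \cite{LY}, and for convex bodies in \cite{LLY}. The formula of \cite{LY}, which is our starting point, has a bounded remainder and explicit coefficients. For a fixed finite conductivity the gradient stays bounded \cite{LN,LV}, but the bound degenerates with the contrast. A small interfacial resistance also keeps the static field bounded; see \cite{DLZ,DYZ,FJKL} and the survey \cite{DY}.

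Much less has been proved about \eqref{model}. Well-posedness of the model is studied in \cite{MZZ}, its quasi-static spectral theory in \cite{LRY}, and surface approximations of the scattering problem in \cite{ALRY}. What is known about nearly touching particles comes from physics. Luo et al.\ \cite{Luo} proposed to imitate nonlocality by a thin dielectric coating. Schnitzer \cite{Sch} applied matched asymptotic expansions to two equal spheres in the local quasi-static model. He found a half-space problem for the gap modes, a digamma equation for the resonances, and the resonant enhancement. Schnitzer, Giannini, Craster and Maier \cite{SGCM} then predicted, again formally, that nonlocality changes these resonances by replacing $\ep$ with
$$\ell=\ep+2\delta.$$
To our knowledge this law has not been proved, and the size of the largest field between two such particles has not been determined.

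We obtain the following results for the system \eqref{model}. No quasi-static approximation is made, and no relation between $\ep$ and $\delta$ is assumed.
\begin{itemize}
\item[(i)] For bounded $Q$, the field is $O(|\ell\ln\ell|^{-1})$ at all frequencies below any fixed bound. It is of smaller order when $|\lambda|\gg\sqrt\ell$; see Theorem \ref{thm:bound}.
\item[(ii)] In the remaining range $|\lambda|=O(\sqrt\ell)$ we give a pointwise formula for the field. Its static coefficients are asymptotically those of perfect conductors at distance $\ell$. For spheres it is explicit, and its poles are those predicted in \cite{SGCM}; see Theorem \ref{thm:formula} and Corollary \ref{cor:sphere}.
\item[(iii)] We find the exact asymptotics, as $\delta\to0$, of the supremum of the field over gaps and frequencies; see Theorem \ref{thm:limit}.
\end{itemize}

Two difficulties have to be overcome. There is no maximum principle, since $\lambda$ is complex. Moreover, the gap may be much thinner than the charge layer, so the two surfaces cannot be flattened together in a uniform way. We differentiate the system along the gap, as in the study of laminates and touching interfaces in \cite{DX,LN}, but we move the two electron gases along different vector fields. The mismatch between these fields is of size $\delta$, and the pressure term absorbs it. This reduces pointwise estimates to local energy estimates, which we prove with a Hardy weight. We also use a screened version of Keller's gap function \cite{Kel} and the splitting into a singular and a regular part from \cite{KLY,LY}.

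Section 2 contains the statements. Section 3 reduces \eqref{model} to a scalar variational problem, and section 4 proves the local estimate. The uniform bound and the static coefficients are treated in section 5, and the asymptotic formula in section 6. In section 7 we solve the limit problem for spheres and compute the ultimate limit. Section 8 concludes.

\section{Main Results}

Let $D_1^0$ and $D_2^0$ be bounded convex domains with smooth boundaries whose closures meet only at the origin. We write $x=(x',x_3)$ and set $D_1=D_1^0$ and $D_2=D_2^0+\ep e_3$. We assume that in a cylinder $\Zcal=\{|x'|<2R_0,\ |x_3|<2R_0\}$ the particles are $\{x_3<f_1(x')\}$ and $\{x_3>f_2(x')\}$, where $f_1(0)=0$, $\nabla f_j(0)=0$ and
$$g(x'):=f_2(x')-f_1(x')=\ep+q(x')+O(|x'|^3).$$
Here $q$ is a positive definite quadratic form, and $\det q$ will denote the determinant of its matrix. The parameters range over
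$$0<\ep,\delta\le\ep_0,\qquad 0<\omega,\gamma\le\omega_0,$$
where $\omega_0$ is arbitrary but fixed. We take $R_0$ and then $\ep_0$ small. In particular $|f_j|<R_0/2$ and $g\asymp\ep+|x'|^2$ for $|x'|<2R_0$. The gap is $\Pi=\{|x'|<R_0,\ f_1<x_3<f_2\}$. Positive constants $C,c$ depend only on $D_j^0$, $\kappa_p$ and $\omega_0$ unless stated otherwise. We write $\|E\|_\infty$ for the supremum of $|E|$ over $\RR^3\setminus\overline D$.

The first result is proved in section \ref{sec:bound}.

\begin{theorem}\label{thm:bound}
Problem \eqref{model} has a unique solution, and
$$\|E\|_\infty\le\frac{CQ^6}{\ell\,|\ln\ell|}\Big(1+\frac{|\lambda|^2}{\ell}\Big)^{-c/Q}.$$
\end{theorem}

For $z\in\CC\setminus\RR$ let $\Phi_z$ be the unique bounded solution (see Lemma \ref{lem:half}) of
\begin{equation}\label{Phi}
\Phi_z(y')=1+\frac z\pi\int_{\RR^2}\frac{\Phi_z(\tilde y')\,d\tilde y'}{|y'-\tilde y'|\,(1+q(\tilde y'))},
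\quad\mbox{and put}\quad\Sigma(z)=\int_{\RR^2}\frac{\Phi_z-1}{1+q}\,dy'.
\end{equation}
We also need the static capacitance $\Ccal^{\ep,\delta}$ and the concentration factor $C_H^{\ep,\delta}$, which are defined in \eqref{constants} and do not depend on $\omega$ or $\gamma$. For $\delta=0$ they are the classical quantities: $\Ccal^{\ep,0}$ is the capacitance between two oppositely charged perfect conductors, and $C_H^{\ep,0}/\Ccal^{\ep,0}$ is the potential difference which $H$ induces between two neutral ones.

\begin{theorem}\label{thm:formula}
\begin{itemize}
\item[\rm(a)] There are $\Ccal_0\in\RR$ and $\mathbf b\in\RR^3\setminus\{0\}$ such that, as $\ell\to0$ with $\ep>0$ and $\delta\ge0$,
$$\Ccal^{\ep,\delta}=\frac{\pi}{\sqrt{\det q}}|\ln\ell|+\Ccal_0+o(1),\qquad C_H^{\ep,\delta}=\mathbf b\cdot p+o(1).$$
In particular $\Ccal_0$ and $\mathbf b$ are the constants of the perfect conductor problem.
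\item[\rm(b)] Fix $z_0>0$. There are $N,\sigma>0$, and $C$ depending also on $z_0$, with the following property. If $z=\lambda/\sqrt\ell$ satisfies $|z|\le z_0$, then
$$\bigg|E(x)-\frac{C_H^{\ep,\delta}}{\Ccal^{\ep,\delta}+\Sigma(z)}\,\frac{\Phi_z(x'/\sqrt\ell)}{\ell+q(x')}\,e_3\bigg|\le CQ^N\ell^{\sigma-1}\quad\mbox{for }x\in\Pi,$$
and $|E|\le CQ^3$ in the rest of $\RR^3\setminus\overline D$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are proved in sections \ref{sec:static} and \ref{sec:formula}. The error is polynomial in $Q$, so the formula remains meaningful when $Q$ grows like a small power of $1/\ell$. It therefore resolves sharp resonances.

\begin{cor}\label{cor:sphere}
Let the particles be balls of radii $r_1,r_2$. Put $\tilde r=r_1r_2/(r_1+r_2)$ and $\zeta=\sqrt{2\tilde r}\,z$, and define $\alpha\in[0,\pi)$ by $\tan^2(\alpha/2)=q(y')=|y'|^2/(2\tilde r)$. Then
\begin{equation}\label{explicit}
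\Phi_z(y')=1+2\zeta\cos\frac\alpha2\sum_{n=0}^\infty\frac{(-1)^nP_n(\cos\alpha)}{n+\frac12-\zeta},\qquad
\Sigma(z)=4\pi\tilde r\big[\psi_0(\tfrac12)-\psi_0(\tfrac12-\zeta)\big],
\end{equation}
where $P_n$ is the Legendre polynomial and $\psi_0$ the digamma function. If $r_1=r_2=1$ and $|z|\le z_0$, then in $\Pi$
$$E(x)=\frac{\frac{2\pi^2}{3}\,p_3+o(1)}{\ln\frac1{4\ell}-2\psi_0(\frac12-z)+o(1)}\;\frac{\Phi_z(x'/\sqrt\ell)}{\ell+|x'|^2}\,e_3+O(Q^N\ell^{\sigma-1}).$$
The two terms $o(1)$ are independent of $x,\omega,\gamma$ and tend to zero with $\ell$.
\end{cor}

Up to the term $o(1)$, the denominator vanishes when $2\psi_0(\frac12-z)=\ln\frac1{4(\ep+2\delta)}$. This is the resonance condition predicted in \cite{SGCM}.

\subsection{The ultimate limit of superfocusing}

For $Q_0>1$ we define
$$\Mcal(Q_0)=\sup\Big\{\frac{|\Phi_z(y')|}{1+q(y')}:\ y'\in\RR^2,\ \Re z>0,\ |z|\le Q_0\,\Im z\Big\},\qquad
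\Lambda=\frac{|\mathbf b|\sqrt{\det q}}{2\pi}.$$
In the next theorem, which is proved in section \ref{sec:limit}, the suprema run over the whole range of parameters fixed above and over all incident waves.

\begin{theorem}\label{thm:limit}
\begin{itemize}
\item[\rm(a)] For every fixed damping rate $\gamma$,
$$\lim_{\delta\to0}\ \delta|\ln\delta|\sup_{\ep,\,\omega,\,p,\,d}\|E\|_\infty=\Lambda.$$
\item[\rm(b)] For every $Q_0>1$ the number $\Mcal(Q_0)$ is finite, and
$$\lim_{\delta\to0}\ \delta|\ln\delta|\sup_{\ep,\,\omega,\,\gamma,\,p,\,d:\ Q\le Q_0}\|E\|_\infty=\Lambda\,\Mcal(Q_0).$$
\item[\rm(c)] For two balls, $2Q_0-C\le\Mcal(Q_0)\le2Q_0+1$ with an absolute constant $C$. For two unit balls, $\Lambda=\pi^2/3$.
\end{itemize}
\end{theorem}

The value in (a) is approached in the static limit. The value in (b) is approached with $\omega$ and $\gamma$ of order $\delta^{1/4}$. In both cases one takes $\ep\ll\delta$.

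\section{Reduction to a scalar system}

Fix a ball $B_*$ centered at the origin which contains a fixed neighborhood of $D\cup\Zcal$, and a real function $\chi_0\in C_c^\infty(\RR^3)$ equal to $1$ on $B_*$. Let $G(x)=1/(4\pi|x|)$.

\begin{lemma}\label{lem:reduce}
Problem \eqref{model} has a unique solution with $P$ and $\rho=\dv P$ in $L^2$. Put $u=H+G*\rho$ and $F=E-\nabla u$ in $\RR^3$, and $\mu=u+\delta^2\rho$ in $D$. Then
\begin{equation}\label{scalar}
-\Delta u=\rho\ \mbox{ in }\RR^3,\qquad-\dv(\nabla\mu+F)=\lambda\rho\ \mbox{ in }D,\qquad(\nabla\mu+F)\cdot\nu=0\ \mbox{ on }\partial D.
\end{equation}
Moreover $u\in H^2_{loc}(\RR^3)$, $\mu\in H^3(D)$, $\rho\in H^2(D)$, and
\begin{equation}\label{energy}
\|\nabla(u-H)\|_{L^2}+\delta\|\rho\|_{L^2}+\frac{\|\nabla\mu\|_{L^2(D)}+\|F\|_{H^2(B_*)}}{|\lambda|^{1/2}}+\|F\|_{L^\infty(\RR^3)}\le CQ.
\end{equation}
\end{lemma}

\pf Let $G_\kappa=e^{i\kappa|x|}G$ and $K=G_\kappa I+\kappa^{-2}\nabla^2(G_\kappa-G)$. With $E^{in}=pe^{i\kappa d\cdot x}$, the first and last lines of \eqref{model} say that
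$$E=E^{in}+\nabla G*\rho+\kappa^2K*P.$$
We have $|K(x)|\le C/|x|$, $\dv K*P=0$ and $(\Delta+\kappa^2)K*P=-P-\nabla G*\rho$. Hence the norms of $K*P$ in $L^\infty(\RR^3)$ and in $H^2(B_*)$ are at most $C\|P\|_{L^2}$. The Fourier transform of $\Im K$ is a nonnegative matrix-valued measure, so $\Im(K*P,P)\ge0$.

On the space of $P\in H(\dv;D)$ with $P\cdot\nu=0$, the second line of \eqref{model} becomes
$$\delta^2(\rho,\rho')+(G*\rho,\rho')-\lambda(P,P')-\kappa^2(K*P,P')=(E^{in},P'),\qquad\rho'=\dv P'.$$
Let $\|P\|_*^2=\delta^2\|\rho\|_{L^2}^2+\|\nabla G*\rho\|_{L^2}^2+|\lambda|\|P\|_{L^2}^2$, and note that $\kappa^2\le C|\lambda|$. For $P'=P$, the left side has imaginary part at most $-Q^{-1}|\lambda|\|P\|_{L^2}^2$ and real part at least $\|P\|_*^2-C|\lambda|\|P\|_{L^2}^2$. Its modulus is therefore at least $cQ^{-1}\|P\|_*^2$. The right side is bounded by $C\|P'\|_*$, because $(p,P')=-(\nabla(\chi_0H),\nabla G*\rho')$ and $\|E^{in}-p\|_{H^2(B_*)}\le C\kappa$. The Lax--Milgram lemma gives a unique solution, with $\|P\|_*\le CQ$.

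Now $F=E^{in}-p+\kappa^2K*P$ and $\lambda P=-(\nabla\mu+F)$, which gives \eqref{scalar} and \eqref{energy}. Finally $\rho\in H^1(D)$ by \eqref{model}, and $\dv F=0$. Regularity for the Neumann problem gives $\mu\in H^3(D)$, and then $\rho=\delta^{-2}(\mu-u)\in H^2(D)$.\qed

Let $\dot H^1=\{v\in L^6:\nabla v\in L^2\}$. For pairs $Y=(v,\phi)$ and $Y'=(v',\phi')$ in $\Xcal=\dot H^1(\RR^3)\times H^1(D)$ we define
\begin{gather*}
\Acal(Y',Y)=\int_{\RR^3}\nabla v'\cdot\nabla\bar v+\frac1{\delta^2}\int_D(\phi'-v')(\bar\phi-\bar v),\\
\Bcal(Y',Y)=\Acal(Y',Y)-\frac1\lambda\int_D\nabla\phi'\cdot\nabla\bar\phi,\qquad
\|Y\|^2=\Acal(Y,Y)+\frac1{|\lambda|}\int_D|\nabla\phi|^2.
\end{gather*}
We have $\|\phi\|_{H^1(D)}\le C\|Y\|$. Since $\Im\Bcal(Y,Y)=Q^{-1}|\lambda|^{-1}\int_D|\nabla\phi|^2$, we also have
\begin{equation}\label{coercive}
\|Y\|^2\le3Q\,|\Bcal(Y,Y)|.
\end{equation}
Put $f_H=-\Delta(\chi_0H)$ and $U=(u-(1-\chi_0)H,\mu)$. Lemma \ref{lem:reduce} shows that $\|U\|\le CQ$ and
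\begin{equation}\label{weak}
\Bcal(U,Y)=\Lcal(Y):=\int f_H\bar v+\frac1\lambda\int_DF\cdot\nabla\bar\phi\qquad\mbox{for all }Y\in\Xcal.
\end{equation}

By the \emph{means} of a pair we understand the mean values of its second component on $D_1$ and on $D_2$. The means of $U$ are denoted by $\mu_1,\mu_2$, and $V=\mu_2-\mu_1$. All three are $O(Q)$. The pair $T_0=(\chi_0,1)$ has both means equal to $1$.

For $0<\beta\le1/2$ let $\varpi=1+(\ell+|x|^2)^{-\beta/2}$. We write $\|Y\|_\beta$ for the norm obtained by inserting the weight $\varpi$ in the three integrals of $\|Y\|^2$, and $\|Y\|_O$ for the one obtained by restricting them to a set $O$.

\begin{lemma}\label{lem:weight}
There is $c_0\in(0,1/2]$ such that the following holds with $\beta=c_0/Q$. If $U'\in\Xcal$ has the same means as $U$, then $\|U\|_\beta\le CQ(Q+\|U'\|_\beta)$.
\end{lemma}

\pf Let $W=(v,\phi)$ have zero means. Note that $|\nabla\varpi|\le\beta\varpi/|x|$. Apply Hardy's inequality to $\varpi^{1/2}v$ in $\RR^3$, and the inequality $\|f/|x|\|_{L^2(D_j)}\le C\|f\|_{H^1(D_j)}$ to $f=\varpi^{1/2}\phi$. By the Poincar\'e inequality, $\|\varpi^{1/2}\phi\|_{L^2}\le C\|\phi/|x|\|_{L^2}\le C\|\nabla\phi\|_{L^2}$. For small $\beta$ we obtain
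$$\int\varpi\frac{|v|^2}{|x|^2}\le C\int\varpi|\nabla v|^2,\qquad\int_D\varpi\frac{|\phi|^2}{|x|^2}\le C\int_D\varpi|\nabla\phi|^2.$$
Let $\Bcal_\varpi$ denote $\Bcal$ with the weight inserted. It follows that
\begin{equation}\label{commute}
|\Bcal(W',\varpi W)-\Bcal_\varpi(W',W)|\le C\beta\|W'\|_\beta\|W\|_\beta\qquad\mbox{for all }W'\in\Xcal.
\end{equation}
Also $|\Lcal(\varpi W)|\le CQ\|W\|_\beta$, because $|F|\le CQ|\lambda|^{1/2}$ in $D$. The form $\Bcal_\varpi$ satisfies the analogue of \eqref{coercive}. Hence $\|W\|_\beta^2\le6Q|\Bcal(W,\varpi W)|$ if $c_0$ is small. Take $W=U-U'$ and use \eqref{weak} and \eqref{commute}.\qed

\section{From local energy to pointwise estimates}

Fix $x_0\in\Pi$ with $|x_0|\le R_1$, and put
$$g_0=g(x_0'),\qquad h=g_0+2\delta\asymp\ell+|x_0|^2,\qquad r=c_1\sqrt h.$$
For $|x'-x_0'|\le3r$ we have $|\nabla f_j|\le C\sqrt h$ and $|g-g_0|\le Cc_1h$. We choose $c_1$ small, and then $R_1$ and $\ep_0$ so small that $h/r$ is small. There are two cases.

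In the \emph{wide case} $g_0\ge2\delta$, take a smooth $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Set
$$\Psi_1(y)=\Psi_2(y)=\big(y',\ y_3+f_1(y')+\vartheta(y_3/g_0)(g(y')-g_0)\big),\qquad O=B_h(x_0)\setminus\overline D.$$
In the \emph{narrow case} $g_0<2\delta$ we have $h\asymp\delta$, and we set
$$\Psi_j(y)=(y',\ y_3+f_j(y')),\qquad O=B_h(x_0).$$
In both cases $\Psi_j$ maps a horizontal plane to $\partial D_j$, and $\nabla\Psi_j$ is close to the identity.

For a function $v$ and a vector $e$ with $|e|\le8h$, we regard the difference quotient
$$[v]_e(y')=h^{-1}\big(v\circ\Psi_1(y+e)-v\circ\Psi_1(y)\big)$$
as a function of $y'$ with values in $L^2(\{|y_3|<8h\})$. Averaging over $e$ gives
\begin{equation}\label{osc}
\min_{c\in\CC}h^{-5/2}\|v-c\|_{L^2(B_{2h}(x_0))}\le Ch^{-1/2}\sup\big\{\|[v]_e(y')\|:\ |e|\le8h,\ |y'-x_0'|\le4h\big\}.
\end{equation}

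\begin{prop}\label{prop:local}
Let $\Ncal=\|U\|_{B_{3r}(x_0)}+Qr^{3/2}$ and $\Kcal=Q^2\Ncal$.
\begin{itemize}
\item[\rm(a)] For $y',\tilde y'$ within distance $r/8$ of $x_0'$,
$$\|[u]_e(y')\|\le C\Kcal r^{-1},\qquad\|[u]_e(y')-[u]_e(\tilde y')\|\le C\Kcal r^{-3/2}|y'-\tilde y'|^{1/2}.$$
\item[\rm(b)] $\|\nabla u\|_{L^\infty(O)}+h^{1/4}[\nabla u]_{C^{1/4}(O)}\le C\Kcal/h$.
\end{itemize}
\end{prop}

\pf \emph{Step 1: vector fields.} Fix $i\in\{1,2\}$ and a cutoff $\eta$ at scale $r$ which equals $1$ on $B_r(x_0)$ and is supported in $B_{2r}(x_0)$. Let $X_j$ be $r\eta$ times the push-forward of $\partial/\partial y_i$ by $\Psi_j$. It is tangent to $\partial D_j$. Put $X=X_1$ and $Z=X_2-X_1$, and write $Xv=X\cdot\nabla v$. The bounds on $f_j$ and $g$ give
\begin{equation}\label{fields}
r^{-1}|X_j|+|\nabla X_j|+|X_j(\nabla X_j)|\le C,\qquad|Z|+r|\nabla Z|+|[X,Z]|\le C\delta.
\end{equation}
Indeed, in the wide case $Z=0$, $|\nabla(\vartheta(y_3/g_0))|\le C/h$, $r|\nabla g|\le Ch$ and $Xy_3=0$. In the narrow case $Z=Z_3e_3$ with $Z_3=r\eta\,\partial_ig$. In the formulas below, $X_j$ acts in $D_j$, and terms containing $Z$ are present only in $D_2$.

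\emph{Step 2: differentiating the system.} We say that $(v,\phi,n)$, with $n=0$ outside $D$, is a solution with data $(\mathsf a,\mathsf b,\mathsf c)$ if
$$-\Delta v=n+\dv\mathsf a\ \mbox{ in }\RR^3,\qquad
\delta^2n=\phi-v+\delta\mathsf b,\quad-\dv(\nabla\phi+|\lambda|^{1/2}\mathsf c)=\lambda n\ \mbox{ in }D,$$
and $\nabla\phi+|\lambda|^{1/2}\mathsf c$ is tangent to $\partial D$. If $(v,\phi)\in\Xcal$, the weak form of this system and \eqref{coercive} give
\begin{equation}\label{apriori}
\|(v,\phi)\|+\delta\|n\|_{L^2}\le CQ\big(\|\mathsf a\|_{L^2}+\|\mathsf b\|_{L^2}+\|\mathsf c\|_{L^2}\big).
\end{equation}
For a density $n$ and a vector field $J$ let
$$L_Xn=\dv(nX),\qquad L_XJ=[X,J]+(\dv X)J,\qquad A_X=(\dv X)I-\nabla X-\nabla X^T.$$
Then $L_X\dv J=\dv L_XJ$ and $L_X\nabla v=\nabla(Xv)+A_X\nabla v$. The operator $L_{X_j}$ commutes with multiplication by $1_{D_j}$ and preserves tangency to $\partial D_j$. Apply $L_X$, $X_j$ and $L_{X_j}$ to the three equations, respectively. We find that $(Xv,X_j\phi,L_{X_j}n)$ is a solution with data
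\begin{equation}\label{rule}
\begin{gathered}
\mathsf a'=A_X\nabla v-nZ+L_X\mathsf a,\qquad
\mathsf b'=\delta n\dv X_j-\delta^{-1}Zv+X_j\mathsf b,\\
\mathsf c'=|\lambda|^{-1/2}A_{X_j}\nabla\phi+L_{X_j}\mathsf c.
\end{gathered}
\end{equation}
By \eqref{scalar}, $(u,\mu,\rho)$ is a solution with data $(0,0,|\lambda|^{-1/2}F)$. We apply \eqref{rule} once and twice, marking the results by one and two primes. The regularity in Lemma \ref{lem:reduce} justifies this. By \eqref{energy}, \eqref{fields} and the Sobolev embedding,
$$|\lambda|^{-1/2}\big(\|L_{X_j}F\|_{L^2}+\|L_{X_j}^2F\|_{L^2}\big)\le CQr^{3/2}.$$
Thus $\mathsf a',\mathsf b',\mathsf c'$ are $O(\Ncal)$ in $L^2$, and \eqref{apriori} gives
\begin{equation}\label{first}
\|(Xu,X_j\mu)\|+\delta\|\rho'\|_{L^2}\le CQ\Ncal.
\end{equation}

By \eqref{fields} and \eqref{first}, all terms of $\mathsf a'',\mathsf b'',\mathsf c''$ are $O(Q\Ncal)$ in $L^2$, except possibly two. The first is $\delta^{-1}X_2(Zu)$, where
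$$X_2(Zu)=Z(Xu)+[X,Z]u+Z(Zu).$$
The interior estimate for $-\Delta u=\rho$ gives $\|\nabla^2u\|_{L^2(B_{2r}(x_0))}\le C\Ncal/\delta$, so this term is also $O(Q\Ncal)$. The second occurs in $\mathsf a''$ and equals
$$-L_X(1_{D_2}\rho Z)=-1_{D_2}\big(\rho'Z+\rho[X,Z]+\rho\,(\partial_3Z_3)Z\big)+\partial_3(1_{D_2}\rho Z_3^2)\,e_3.$$
The first part is $O(Q\Ncal)$ in $L^2$, but the last part is not a function. To remove it, let $u^\sharp\in L^2(\RR^3)$ solve $-\Delta u^\sharp=\partial_3^2(1_{D_2}\rho Z_3^2)$. By Plancherel's theorem $\|u^\sharp\|_{L^2}\le C\delta\Ncal$. The triple $(X^2u-u^\sharp,X_j^2\mu,\rho'')$ is a solution in which that last part is deleted and $\mathsf b''$ is replaced by $\mathsf b''-u^\sharp/\delta$. Its first component lies in $L^2$ and has Laplacian in $H^{-1}$, so it lies in $H^1$. Now \eqref{apriori} yields
\begin{equation}\label{second}
\|\nabla(X^2u-u^\sharp)\|_{L^2}+\delta^{-1}\|u^\sharp\|_{L^2}+\delta\|X_j\rho\|_{L^2(D_j)}+\delta\|X_j^2\rho\|_{L^2(D_j)}\le C\Kcal.
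\end{equation}

\emph{Step 3: proof of {\rm(a)}.} On the cylinder $\{|y'-x_0'|<r/3,\ |y_3|<r/3\}$ the field $X$ is $r\partial/\partial y_i$, which commutes with difference quotients. The $L^2$ norm of $[v]_e$ is at most $C\|\nabla v\|_{L^2}$, and also at most $C\delta^{-1}\|v\|_{L^2}$. Hence \eqref{second} shows that $[u]_e$ and $r^2\partial_i^2[u]_e$, $i=1,2$, are $O(\Kcal)$ in $L^2$ over the disc of radius $r/4$. The interior $H^2$ estimate for the planar Laplacian and the embedding $H^2\subset C^{1/2}$ hold for functions with values in a Hilbert space. After scaling by $r$ they give (a). By \eqref{osc} and $r\asymp\sqrt h$,
\begin{equation}\label{oscu}
\min_ch^{-5/2}\|u-c\|_{L^2(B_{2h}(x_0))}\le C\Kcal/h.
\end{equation}

\emph{Step 4: proof of {\rm(b)}.} In the narrow case, apply the argument of Step 3 to $\rho\circ\Psi_j$. It shows that $\rho_0=\rho1_{B_{2h}(x_0)}$ satisfies $\sup_{x'}\|\rho_0(x',\cdot)\|_{L^2}\le C\Kcal/(\delta r)$. For $a=1,2,9/4$, the $L^2(dx_3)$ norm of $|x|^{-a}$ is $C|x'|^{1/2-a}$, which is locally integrable in $x'$. Therefore
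$$h^{-1}|G*\rho_0|+|\nabla G*\rho_0|+h^{1/4}[\nabla G*\rho_0]_{C^{1/4}}\le Ch^{1/2}\frac{\Kcal}{\delta r}\le\frac{C\Kcal}h\quad\mbox{in }B_{2h}(x_0).$$
Since $u-G*\rho_0$ is harmonic in this ball, (b) follows from \eqref{oscu}.

In the wide case $u^\sharp=0$. By \eqref{second} and the planar $H^2$ estimate, the functions $r^l\nabla\nabla_{y'}^l(u\circ\Psi_1)$, $l\le2$, are $O(\Kcal)$ in $L^2$ on a cylinder of size comparable to $r$. So the traces of $u$ on the two surfaces belong locally to $H^{5/2}\subset C^{1,1/2}$. By scaling, their gradients are $O(\Kcal r^{-3/2})$ and have $C^{1/2}$ seminorm $O(\Kcal r^{-2})$. The gap has width comparable to $h$, and $u$ is harmonic there. The boundary Schauder estimate at scale $h$ and \eqref{oscu} give (b).\qed

\begin{cor}\label{cor:rough}
In $\RR^3\setminus\overline D$ we have $|E(x)|\le CQ^3\big(1+(\ell+|x|^2)^{-1}\big)$.
\end{cor}

\pf Recall that $|E-\nabla u|\le CQ$ and $\|U\|\le CQ$. For $|x|\le R_1$ use Proposition \ref{prop:local}. Near any other boundary point, a ball of fixed radius meets only one particle. There we flatten that surface and repeat the wide case with $r$ and $h$ fixed. Away from $D$ we use the interior estimate for the harmonic function $u-H$.\qed

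\section{The gap profile and the uniform bound}

\subsection{The screened capacitor}

In $\Zcal$ let $t(x)=\max\{f_1-x_3,\,0,\,x_3-f_2\}$ be the vertical depth in the metal. We define
$$w(x')=g(x')+2\delta\asymp\ell+|x'|^2,\qquad k(x)=\frac{e^{-t/\delta}}w,\qquad\Theta(x)=\int_{-\infty}^{x_3}k(x',s)\,ds.$$
The function $\Theta$ increases from $0$ to $1$ along vertical lines, and
$$\varrho:=-\partial_3k=\delta^{-2}(1_{D_2}-\Theta)1_D,\qquad\varrho=(-1)^jk/\delta\ \mbox{ in }D_j,\qquad|\nabla_{x'}\Theta|\le C|x'|k.$$
So $\Theta$ solves the one-dimensional static problem, and its slope in the gap is $1/(g+2\delta)$. This is the origin of the length $\ell$.

Let $\chi=\chi_1(x')\chi_2(x_3)\in C_c^\infty(\Zcal)$, $0\le\chi_i\le1$, be equal to $1$ on $\frac12\Zcal$. Choose a real $\tau_0\in C_c^\infty(B_*)$, independent of $\ep$ and $\delta$, which equals $1_{D_2}$ on $D\setminus\frac12\Zcal$. Set
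$$\tau=\chi\Theta+(1-\chi)\tau_0,\qquad T=(\tau,1_{D_2}),\qquad J=\nabla\tau-\chi k\,e_3.$$
Then $\delta^{-2}(1_{D_2}-\tau)=\chi\varrho$ in $D$. The field $J$ equals $\nabla_{x'}\Theta$ in $\frac12\Zcal$ and is bounded elsewhere. Hence $\int_{B_a(0)}|J|^2\le Ca^2$ for all $a>0$.

If $\xi$ depends only on $x'$, integration by parts in $x_3$ gives
\begin{equation}\label{oned}
\int\chi\xi\big(k\,\partial_3\bar v+\varrho(\bar\phi-\bar v)\big)=\int\chi\xi\varrho\bar\phi-\int\xi k\,\partial_3\chi\,\bar v.
\end{equation}
Here $|k\,\partial_3\chi|\le C\delta$, because $t\ge R_0/2$ on the support of $\partial_3\chi$. In particular
\begin{equation}\label{AT}
\Acal(T,Y)=\int\chi\varrho\bar\phi+\int J\cdot\nabla\bar v-\int k\,\partial_3\chi\,\bar v,\qquad\int\chi\varrho=\int k\,\partial_3\chi=O(\delta).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\xi\in H^1(B_*)$, $\xi^\flat(x')=\xi(x',f_1(x'))$ and $Y=(v,\phi)\in\Xcal$.
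\begin{itemize}
\item[\rm(a)] For the shells $S_a=\{x\in\Zcal:a\le\sqrt\ell+|x|\le2a\}$, $a\ge\sqrt\ell$, we have
$$\int_{S_a}(k^2+|\varrho|)\le C,\qquad\int_{S_a}(k^2+|\varrho|)|\xi|^2\le\frac Ca\|\xi\|_{H^1}^2.$$
\item[\rm(b)] We have $\|(\xi-\xi^\flat)k\|_{L^2(\Zcal)}\le C\|\xi\|_{H^1}$ and
$$\Big|\Acal(\xi T,Y)-\int\chi\xi^\flat\varrho\bar\phi\Big|\le C\|\xi\|_{H^1}\|Y\|.$$
\item[\rm(c)] For every bounded function $\Phi(x')$,
$$\bigg|\int_{D_j}\chi\Phi\varrho\phi-(-1)^j\int\frac{\chi_1\Phi\,\phi(x',f_j(x'))}{\ell+q(x')}\,dx'\bigg|\le C\|\Phi\|_{L^\infty}\|\phi\|_{H^1(D)}.$$
\end{itemize}
\end{lemma}

\pf (a) Let $k_0=1/w$ between the particles and $k_0=\delta^{-1}e^{-t/(2\delta)}$ in the metal. On $S_a$ we have $a^2\le C(w+t^2)\le Cwe^{t/(2\delta)}$, so $k^2+|\varrho|\le Ca^{-2}k_0$. The measure $k_0\,dx$ is dominated by a superposition, of bounded total weight, of the measures $dx'$ on uniformly Lipschitz graphs. Thus $\int_{S_a}k_0\le Ca^2$, and $\int_\Zcal k_0|\xi|^4\le C\|\xi\|_{H^1}^4$ by the trace theorem. The Cauchy--Schwarz inequality gives (a).

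(b) The first bound follows from $|\xi-\xi^\flat|^2\le(w+t)\int|\partial_3\xi|^2dx_3$ and $\int(w+t)k^2dx_3\le C$. Next,
$$\Acal(\xi T,Y)=\int(\tau\nabla\xi+\xi J)\cdot\nabla\bar v+\int\chi\xi\big(k\,\partial_3\bar v+\varrho(\bar\phi-\bar v)\big).$$
Summing (a) over dyadic shells gives $\|\xi J\|_{L^2}\le C\|\xi\|_{H^1}$. In the last integral replace $\xi$ by $\xi^\flat$, using the first bound and $\delta|\varrho|\le k$. Then apply \eqref{oned}.

(c) On each vertical line, $\int_0^\infty\delta^{-1}e^{-t/\delta}\chi\phi\,dt$ differs from the trace of $\chi\phi$ by at most $\delta^{1/2}\|\partial_3(\chi\phi)\|_{L^2(dt)}$. Also $\delta^{1/2}\|1/w\|_{L^2(dx')}\le C$. Finally $|w^{-1}-(\ell+q)^{-1}|\le C/|x'|$, which is locally in $L^{4/3}$, while the trace is in $L^4$.\qed

By (a), $\|T\|^2\le C|\ln\ell|$. Given $\phi\in H^1(D)$ and extensions $\phi_j\in H^1_0(B_*)$ of $\phi|_{D_j}$, we define the \emph{lift}
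$$Y_\phi=(\phi_1,\phi_1|_D)+(\phi_2-\phi_1)T.$$
Its second component is $\phi$.

\subsection{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

Let $s=\max\{\sqrt\ell,|\lambda|\}$ and $L=1+|\ln s|$. If $|\lambda|\le\sqrt\ell$, put $\xi=1$. Otherwise let $0\le\xi\le1$ vanish on $B_{cs}(0)$ and equal $1$ outside $B_{2cs}(0)$, with $|\nabla\xi|\le C/s$. We take $c$ so small that the mean of $\xi$ on $D_2$ is at least $1/2$. In both cases $\|\nabla\xi\|_{L^2}^2\le C|\lambda|$.

We first estimate $V$. Testing \eqref{weak} with $\xi T$ and using \eqref{energy} gives $|\Acal(U,\xi T)|\le CQ$. By Lemma \ref{lem:gap}(b),
$$\Big|\int\chi\xi^\flat\varrho\,\mu\Big|\le CQ.$$
The support of $\xi^\flat$ meets only shells with $a\ge cs$. Hence Lemma \ref{lem:gap}(a), applied to an extension of $\mu-\mu_j$ from $D_j$, gives
$$\int_{D_j}\chi\xi^\flat|\varrho|\,|\mu-\mu_j|\le Cs^{-1/2}\|\nabla\mu\|_{L^2(D)}\le CQ.$$
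By Lemma \ref{lem:gap}(c), $\int_{D_j}\chi\xi^\flat\varrho=(-1)^jI+O(1)$, where $I=\int\chi_1\xi^\flat(\ell+q)^{-1}dx'\ge cL-C$. Since $\mu_1,\mu_2=O(Q)$, we conclude that
$$|V|\le CQ/L.$$

Let $\beta=c_0/Q$. Summing Lemma \ref{lem:gap}(a) over the same shells, and adding the terms with $\nabla\xi$, we get $\|\xi T\|_\beta^2\le C\beta^{-1}s^{-\beta}$. For a suitable $V'$ with $|V'|\le2|V|$, the pair $\mu_1T_0+V'\xi T$ has the same means as $U$. Lemma \ref{lem:weight} and the inequality $s^{\beta/2}L\le C/\beta$ give
$$\|U\|_\beta\le CQ^2+CQ^{5/2}s^{-\beta/2}/L\le CQ^3s^{-\beta/2}/L.$$
In Proposition \ref{prop:local} we have $\varpi\ge ch^{-\beta/2}$ on $B_{3r}(x_0)$. Therefore $\Ncal\le CQ^3(h/s^2)^{\beta/4}/L$. Since $h\ge\ell$,
$$|\nabla u(x_0)|\le\frac{CQ^5}{\ell L}\Big(\frac\ell{s^2}\Big)^{\beta/4}.$$
Put $A=\ln(s^2/\ell)\ge0$. Then $|\ln\ell|\le2(1+A)L$ and $(1+A)e^{-\beta A/8}\le CQ$. So the right side is at most $CQ^6|\ell\ln\ell|^{-1}(\ell/s^2)^{\beta/8}$. This quantity also dominates $|F|$, and it dominates $|E(x)|$ for $|x|\ge R_1$ by Corollary \ref{cor:rough}.\qed

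\subsection{The static problem}\label{sec:static}

Let $\Xcal_0$ consist of the pairs $(v,c)$ whose second component is one and the same constant on both particles. Define $S^H\in\Xcal_0$ and $S^*=(u^*,\mu^*)=T+Y^*$, with $Y^*\in\Xcal_0$, by
$$\Acal(S^H,Y)=\int f_H\bar v,\qquad\Acal(S^*,Y)=0\qquad\mbox{for all }Y=(v,c)\in\Xcal_0.$$
The pair $S^*$ is real. We set
\begin{equation}\label{constants}
\Ccal^{\ep,\delta}=\Acal(S^*,S^*),\qquad C_H^{\ep,\delta}=\int f_Hu^*.
\end{equation}

These definitions extend to $\delta=0$. One then keeps only pairs with $v=\phi$ in $D$, drops the second integral in $\Acal$, and sets $k=0$ in $D$. In that case $u^*$ is harmonic outside $D$, has total flux zero, and takes constant values differing by $1$ on the particles. So $u^*/\Ccal^{\ep,0}$ is the singular function of \cite{LY}. Moreover $S^H+(C_H^{\ep,0}/\Ccal^{\ep,0})S^*$ represents the potential of two neutral perfect conductors, so $C_H^{\ep,0}$ is the concentration factor of \cite{LY}.

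\begin{lemma}\label{lem:static}
We have $\|S^H\|_{c_0}+\|Y^*\|_{c_0}\le C$. For all $Y=(v,\phi)\in\Xcal$,
$$\Big|\Acal(S^*,Y)-\int\chi\varrho\bar\phi\Big|+\Big|\Acal(S^H,Y)-\int f_H\bar v\Big|\le C\ell^{(c_0-1)/4}\|\phi\|_{H^1(D)}.$$
\end{lemma}

\pf Take $\beta=c_0$ in the weight. By \eqref{AT}, $|\Acal(T,Y)|\le C\|Y\|$ on $\Xcal_0$. Hence $\|Y^*\|\le C$, and $Y^*=c^*T_0+W$ with $|c^*|\le C$ and $W=(v^*,0)$. Test the equation for $S^*$ with $\varpi W$. Using \eqref{commute}, \eqref{AT} and $\int\varpi|J|^2\le C$, we get $\|W\|_{c_0}\le C$. The same argument applies to $S^H$.

The two expressions to be estimated do not depend on $v$. We may therefore take $Y=Y_\phi$, with $\|\phi_j\|_{H^1}\le C\|\phi\|_{H^1(D)}$. By Lemma \ref{lem:gap}(a), the energy $\Acal(Y_\phi,Y_\phi)$ with the weight $1/\varpi$ inserted is at most
$$C\|\phi\|_{H^1}^2\sum_{a\ \mathrm{dyadic},\ a\ge\sqrt\ell}a^{c_0-1}\le C\ell^{(c_0-1)/2}\|\phi\|_{H^1}^2.$$
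The weighted Cauchy--Schwarz inequality now bounds $\Acal(Y^*,Y_\phi)$, $\Acal(S^H,Y_\phi)$ and $\int J\cdot\nabla\bar v$ as required. The remaining terms, $\int f_H\bar v$ and $\int k\,\partial_3\chi\,\bar v$, are at most $C\|v\|_{L^2}\le C\|\phi\|_{H^1}$.\qed

\noindent\textbf{Proof of Theorem \ref{thm:formula}(a).} Let $\ell\to0$ with $\delta\ge0$. The field $J$ converges almost everywhere, is bounded away from the origin, and satisfies $\int_{B_a(0)}|J|^2\le Ca^2$. So it converges in $L^2$ to a limit $J_0$. Since $\int k^2(1+1_D)\,dx_3=1/w$ on a full vertical line,
$$\Acal(T,T)=\int\frac{\chi_1^2}w\,dx'+2\int\chi kJ_3+\int|J|^2+o(1).$$
The second integral converges, because $J_3=0$ in $\frac12\Zcal$ and $k$ is bounded elsewhere. The function $w-\ell=q+O(|x'|^3)$ does not depend on $\ep$ or $\delta$. Hence the first integral minus $\pi|\ln\ell|/\sqrt{\det q}$ converges.

Write $Y^*=(v,c)$. Every weak limit $v_0$ of $v$ in $\dot H^1$ lies in the space $\mathcal V$ of functions which are constant on $D^0=D_1^0\cup D_2^0$, because $\|v-c\|_{L^2(D)}\le C\delta$. A function which is constant near $\overline{D^0}$ gives an admissible test pair for small $\ell$. Such functions are dense in $\mathcal V$: one cuts off near the origin by Hardy's inequality, and elsewhere $\partial D^0$ is smooth. By \eqref{AT},
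$$\int(\nabla v_0+J_0)\cdot\nabla v'=0\qquad\mbox{for all }v'\in\mathcal V,$$
which determines $v_0$. It follows that $\Ccal^{\ep,\delta}-\Acal(T,T)=\Acal(T,Y^*)$ tends to $\int J_0\cdot\nabla v_0$. Likewise $C_H^{\ep,\delta}$ tends to $\int f_Hv_0$, which has the form $\mathbf b\cdot p$ with $\mathbf b$ real.

To see that $\mathbf b\ne0$, take $\delta=0$ and $H=x_3$. Then $C_H^{\ep,0}=-\int_{\partial D}x_3\,\partial_\nu u^*$. Let $u_1^*$ and $u_2^*=u_1^*+1$ be the values of $u^*$ on the particles. We have $u_1^*<0<u_2^*$, since otherwise $u^*$ would have one sign and nonzero total flux. Let $v_j$ be the capacitary potential of $D_j$ alone. Comparing $u^*$ with $u_j^*v_j$ gives $(-1)^{j+1}\partial_\nu u^*\ge|u_j^*||\partial_\nu v_j|$ on $\partial D_j$. By convexity $(-1)^jx_3\ge0$ there. Thus $C_H^{\ep,0}\ge c(|u_1^*|+|u_2^*|)=c$.\qed

\section{Asymptotics of the electric field}

In this section $|z|\le z_0$, and constants may depend on $z_0$.

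\subsection{The half-space problem}

\begin{lemma}\label{lem:half}
Let $z\notin\RR$ and $Q=|z|/|\Im z|$. There is a unique $m\in\dot H^1(\RR^3_+)$ such that
\begin{equation}\label{half}
\int_{\RR^3_+}\nabla m\cdot\nabla\bar\phi=z\int_{\RR^2}\frac{(1+2m)\bar\phi}{1+q}\,dy'\qquad\mbox{for all }\phi\in\dot H^1(\RR^3_+).
\end{equation}
The function $\Phi_z=1+2m(\cdot,0)$ is the unique bounded solution of \eqref{Phi}. Moreover:
\begin{itemize}
\item[\rm(a)] $\|\nabla m\|_{L^2}+[m]_{C^{1/2}}+\sup_y(1+|y|)^{3/4}|m(y)|\le CQ|z|$, and for $R\ge1$
$$\int_{|y|>R}\big(|\nabla m|^2+|y|^{-2}|m|^2\big)\le CQ^2|z|^2R^{-1/2}.$$
\item[\rm(b)] $|\Sigma(z)|\le CQ|z|$, and $|\Ccal+\Sigma(z)|\ge c/Q$ for every real $\Ccal\ge1$.
\item[\rm(c)] $\|\Phi_z\|_{L^\infty}\le1+CQ\max\{\Re z,0\}$.
\end{itemize}
\end{lemma}

\pf Traces of $\dot H^1(\RR^3_+)$ lie in $L^4(\RR^2)$, and $(1+q)^{-1}\in L^{4/3}\cap L^\infty$. The form $z^{-1}\int|\nabla m|^2-2\int|m|^2/(1+q)$ has imaginary part of modulus $\|\nabla m\|_{L^2}^2/(Q|z|)$. This gives existence, uniqueness and the energy bound. The solution is the potential
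$$m(y)=\frac1{2\pi}\int_{\RR^2}\frac{n(\tilde y')}{|y-(\tilde y',0)|}\,d\tilde y',\qquad n=\frac{z\Phi_z}{1+q},$$
which is \eqref{Phi}. Conversely, a bounded solution of \eqref{Phi} defines in this way a solution of \eqref{half}.

The norm of $n$ in $L^{4/3}\cap L^4$ is $O(Q|z|)$. By H\"older's inequality, so are $\sup|m|$ and $[m]_{C^{1/2}}$. Then $|n|\le CQ|z|(1+|y'|)^{-2}$, which gives the decay of $m$. Testing \eqref{half} with $m$ times a squared cutoff vanishing on $B_{R/2}$ completes the proof of (a).

We have $|\Sigma|\le C\|\nabla m\|_{L^2}$. The choice $\phi=m$ gives $|\Im\Sigma|=2\|\nabla m\|_{L^2}^2/(Q|z|)$. So either $|\Sigma|\le1/2$ or $|\Im\Sigma|\ge c/Q$, and (b) follows.

For (c), suppose first that $\Re z\le0$. Put $\Phi=1+2m$ and test with $\phi=\Phi\,(1-1/|\Phi|)_+$. We have $\Re(\nabla\Phi\cdot\nabla\bar\phi)\ge|\nabla\phi|^2$ and $\Phi\bar\phi\ge0$. Hence $\phi=0$, that is, $|\Phi|\le1$. If $\Re z>0$, let $z'=i\,\Im z$. The difference of the solutions for $z$ and $z'$ satisfies \eqref{half} with the source $z/(1+q)$ replaced by $(z-z')\Phi_{z'}/(1+q)$. The argument above bounds it uniformly by $CQ|z-z'|$.\qed

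\subsection{Proof of Theorem \ref{thm:formula}(b)}\label{sec:formula}

The symbol $\Ocal$ denotes any quantity bounded by $CQ^N\ell^\sigma$, where $N$ and $\sigma>0$ are independent of the parameters and may change from line to line. Powers of $|\ln\ell|$ can be absorbed in $\Ocal$.

\emph{Step 1: two correctors.} Extend $m$ evenly in $y_3$. Let $\tilde m$ be $m$ times a radial cutoff which equals $1$ for $|y|\le\ell^{-1/6}$ and $0$ for $|y|\ge2\ell^{-1/6}$. By Lemma \ref{lem:half}(a),
$$\|\nabla(m-\tilde m)\|_{L^2}+\sup|m-\tilde m|=|z|\Ocal.$$
Define
$$m_j(x)=(-1)^j\,\tilde m\Big(\frac{x'}{\sqrt\ell},\frac{x_3-f_j(x')}{\sqrt\ell}\Big),\qquad\xi=m_2-m_1,\qquad M=(m_1,m_1|_D)+\xi T.$$
The functions $m_j$ are supported in $\{|x|\le C\ell^{1/3}\}$, and $\|m_j\|_{H^1}\le CQ\ell^{1/4}$. On this support $g/\sqrt\ell\le C\ell^{1/6}$. The H\"older bound for $m$ therefore gives
\begin{equation}\label{xiflat}
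\sup_{x'}\big|1+\xi^\flat(x')-\Phi_z(x'/\sqrt\ell)\big|=\Ocal.
\end{equation}
The means of $M$ are $O(Q\ell)$. Subtracting a combination of $T_0$ and $T$, we obtain a pair $M'$ with zero means and $\|M-M'\|=\Ocal$.

The second corrector accounts for retardation. Let $\varphi$ have mean zero on each particle and satisfy $\int_D(\nabla\varphi+F)\cdot\nabla\bar\phi=0$ for all $\phi\in H^1(D)$. Then $\|\varphi\|_{H^3(D)}\le CQ\ell^{1/4}$ by \eqref{energy}. If we form the lift $Y_\varphi$ with Lipschitz extensions, we get
\begin{equation}\label{retard}
\Acal(Y_\varphi,Y_\varphi)=\Ocal,\qquad\Bcal(Y_\varphi,Y)=\frac1\lambda\int_DF\cdot\nabla\bar\phi+\Ocal\|Y\|.
\end{equation}

\emph{Step 2: the error in energy.} We claim that
\begin{equation}\label{W}
W=U-S^H-V(S^*+M')-Y_\varphi\qquad\mbox{satisfies}\qquad\|W\|=\Ocal.
\end{equation}
The two means of $W$ are equal. So by \eqref{coercive} it suffices to show that $\Bcal(W,Y)=\Ocal$ for $Y=T_0$, and for all $Y=(v,\phi)$ with zero means and $\|Y\|\le1$. For $Y=T_0$ this follows from \eqref{weak}, \eqref{retard}, the definitions of $S^H$ and $S^*$, and $\Bcal(M,T_0)=0$.

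In the second case $\|\phi\|_{H^1}\le C|\lambda|^{1/2}\le C\ell^{1/4}$. Hence $\int\chi|\varrho\phi|\le C$ by Lemma \ref{lem:gap}(a). Lemma \ref{lem:static}, Lemma \ref{lem:gap}(b) and \eqref{xiflat} give
\begin{equation}\label{Apart}
\Acal(S^H,Y)=\int f_H\bar v+\Ocal,\qquad\Acal(S^*+M,Y)=\int\chi\,\Phi_z(x'/\sqrt\ell)\,\varrho\bar\phi+\Ocal.
\end{equation}
For $y\in\RR^3_+$ let $\check\phi_j(y)$ be the value of $\chi\phi$ at $x'=\sqrt\ell\,y'$, $x_3=f_j(x')+(-1)^j\sqrt\ell\,y_3$. Then $\|\nabla\check\phi_j\|_{L^2}\le C$. On the support of $m_j$ we have $|\nabla f_j|\le C\ell^{1/3}$. Changing variables, and then using \eqref{half} and Lemma \ref{lem:gap}(c), we find
\begin{align*}
\frac1\lambda\int_{D_j}\nabla m_j\cdot\nabla\bar\phi
&=\frac{(-1)^j}z\int_{\RR^3_+}\nabla m\cdot\nabla\overline{\check\phi_j}+\Ocal
=(-1)^j\int_{\RR^2}\frac{\Phi_z\overline{\check\phi_j}}{1+q}\,dy'+\Ocal\\
&=\int_{D_j}\chi\,\Phi_z(x'/\sqrt\ell)\,\varrho\bar\phi+\Ocal.
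\end{align*}
Thus $\Bcal(S^*+M',Y)=\Ocal$. Together with \eqref{weak}, \eqref{retard} and \eqref{Apart}, this proves \eqref{W}.

\emph{Step 3: the voltage.} The second component of $S^*$ is locally constant, so \eqref{weak} gives $\Acal(U,S^*)=C_H^{\ep,\delta}$. We have $\Acal(S^H,S^*)=0$ and $\|S^*\|^2\le C|\ln\ell|$. By Lemma \ref{lem:static} and Lemma \ref{lem:gap}(c),
$$\Acal(M,S^*)=\sum_j\int_{D_j}\chi\varrho\,m_j+\Ocal=\int_{\RR^2}\frac{2\tilde m}{1+q}\,dy'+\Ocal=\Sigma(z)+\Ocal.$$
Now \eqref{retard} and \eqref{W} give $V(\Ccal^{\ep,\delta}+\Sigma(z))=C_H^{\ep,\delta}+\Ocal$. Since $\Ccal^{\ep,\delta}\ge1$ for small $\ep_0$, Lemma \ref{lem:half}(b) yields
\begin{equation}\label{V}
V=\frac{C_H^{\ep,\delta}}{\Ccal^{\ep,\delta}+\Sigma(z)}+\Ocal.
\end{equation}

\emph{Step 4: the pointwise formula.} Let $B'=B_{\ell^{1/4}}(0)$, where $\tau=\Theta$. By the weighted bounds in Lemma \ref{lem:static}, $\|S^H\|_{B'}+\|Y^*\|_{B'}=\Ocal$. By Lemma \ref{lem:gap}(b), the gradient of the first component of $M$ is $\xi^\flat\nabla\Theta$ up to $\Ocal$ in $L^2(B')$. Hence \eqref{xiflat}, \eqref{retard} and \eqref{W} imply
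\begin{equation}\label{L2}
\big\|\nabla u-V\Phi_z(x'/\sqrt\ell)\nabla\Theta\big\|_{L^2(B')}\le CQ^{N_1}\ell^{\sigma_1}
\end{equation}
for some $N_1\ge3$ and $0<\sigma_1\le1/6$.

Let $x_0\in\Pi$ with $|x_0|\le\ell^{1/3}$, and use the notation of section 4. Put
$$\tilde u=u-V\Phi_z(x_0'/\sqrt\ell)\,\Theta,\qquad a=\ell^{(1+\sigma_1)/2}.$$
Then $h\ll a\ll r$ for small $\ell$. We have $|\nabla_{y'}(\Theta\circ\Psi_1)|\le C/r$, and $h|\nabla\Theta|+h^2|\nabla^2\Theta|\le C$ in $O$. So $\tilde u$ satisfies the H\"older estimate in Proposition \ref{prop:local}(a), and also the estimate (b), with $\Kcal=CQ^3$. By \eqref{L2} and the H\"older continuity of $\Phi_z$,
$$a^{-1}\|\nabla\tilde u\|_{L^2(B_{4a}(x_0))}\le CQ^{N_1}\ell^{\sigma_1}a^{-1}+CQ^2\ell^{\sigma_1/4}h^{-1/2}\le CQ^{N_1}\ell^{\sigma_1/4-1/2}.$$
For each $e$, the same bound therefore holds for $\|[\tilde u]_e(y')\|$ at some point of the disc $|y'-x_0'|\le a$. It then holds on the whole disc, where $[\tilde u]_e$ varies by at most $CQ^3r^{-3/2}a^{1/2}\le CQ^3\ell^{\sigma_1/4-1/2}$. By \eqref{osc},
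$$\min_ch^{-5/2}\|\tilde u-c\|_{L^2(O)}\le CQ^{N_1}\ell^{\sigma_1/4-1}.$$
The set $O$ contains a cone of fixed aperture and height $ch$ with vertex $x_0$. Interpolation between $L^2$ and $C^{1,1/4}$ on this cone gives
$$|\nabla\tilde u(x_0)|\le CQ^{N_1}\ell^{\sigma_1/44-1}.$$
Finally $\nabla\Theta(x_0)=(\ell+q(x_0'))^{-1}e_3+O(\ell^{-1/2})$ and $|F|\le CQ$. With \eqref{V}, this proves the formula at $x_0$.

If $x_0\in\Pi$ and $|x_0|\ge\ell^{1/3}$, then both $E$ and the main term are $O(Q^3\ell^{-2/3})$, by Corollary \ref{cor:rough} and Lemma \ref{lem:half}. The bound outside $\Pi$ is contained in Corollary \ref{cor:rough}.\qed

\section{Spheres and the ultimate limit}\label{sec:limit}

\noindent\textbf{Proof of Corollary \ref{cor:sphere}.} Map $y'/\sqrt{2\tilde r}$ to the unit sphere $S^2$ by inverse stereographic projection, so that $\alpha$ is the polar angle. The conformal factor is $\Omega=2/(1+q)=2\cos^2(\alpha/2)$. Distances are multiplied by $(\Omega\tilde\Omega)^{1/2}$ and areas by $\Omega^2$. For $f=\Omega^{-1/2}\Phi_z$, equation \eqref{Phi} becomes
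$$f(\mathbf s)=\Omega^{-1/2}+\frac\zeta{2\pi}\int_{S^2}\frac{f(\tilde{\mathbf s})}{|\mathbf s-\tilde{\mathbf s}|}\,dS(\tilde{\mathbf s}).$$
The operator with kernel $1/(2\pi|\mathbf s-\tilde{\mathbf s}|)$ multiplies spherical harmonics of degree $n$ by $1/(n+\frac12)$. The Legendre expansion of $\Omega^{-1/2}$ is $\sqrt2\sum(-1)^nP_n(\cos\alpha)$. This gives the first formula in \eqref{explicit}. The series converges for each $\alpha<\pi$, and its sum is the value of the continuous function by Abel summation. Pairing $H^{-1/2}(S^2)$ with $H^{1/2}(S^2)$, we get
$$\Sigma(z)=\tilde r\int_{S^2}\Omega^{-1/2}(f-\Omega^{-1/2})\,dS=4\pi\tilde r\sum_{n=0}^\infty\Big(\frac1{n+\frac12-\zeta}-\frac1{n+\frac12}\Big),$$
which is the second formula.

For two perfectly conducting unit balls, \cite[Theorem 2.1 and Corollary 4.3]{LY} give
$$C_H^{\ep,0}=\tfrac23\pi^3p_3+o(1),\qquad\Ccal^{\ep,0}=\pi\big(\ln(4/\ep)+2\gamma_E\big)+o(1),$$
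where $\gamma_E$ is Euler's constant. The second expansion is derived there from work of Lekner. By Theorem \ref{thm:formula}(a), both hold for $\delta>0$ with $\ell$ in place of $\ep$. It remains to insert them in Theorem \ref{thm:formula}(b) and to use $\psi_0(\frac12)=-\gamma_E-2\ln2$.\qed

\noindent\textbf{Proof of Theorem \ref{thm:limit}.} We begin with the upper bounds in (a) and (b). Take any admissible sequence of parameters with $\delta\to0$. Along it $Q$ is bounded. We have
$$\frac{\delta|\ln\delta|}{\ell|\ln\ell|}\le\frac\delta\ell\Big(1+\ln\frac\ell\delta\Big).$$
So by Theorem \ref{thm:bound}, $\delta|\ln\delta|\,\|E\|_\infty\to0$ along every subsequence on which $\ell/\delta\to\infty$ or $|z|\to\infty$. We may thus assume that $\ell/\delta$ and $z$ are bounded. Then $\Sigma(z)$ is bounded, and Theorem \ref{thm:formula} gives
\begin{equation}\label{final}
\delta|\ln\delta|\,|E(x)|=\frac{2\delta}\ell\,\frac{|\mathbf b\cdot p|\sqrt{\det q}}{2\pi}\,\frac{|\Phi_z(y')|}{1+q(y')}+o(1),\qquad y'=\frac{x'}{\sqrt\ell},
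\end{equation}
uniformly in $\Pi$. Outside $\Pi$ the field is bounded. Since $\ell\ge2\delta$, the upper bound in (b) follows. In case (a), $\omega\gamma\le|\lambda|\le C\sqrt\ell$ implies $\Re z=\omega^2/\sqrt\ell\to0$. Hence $|\Phi_z|\le1+o(1)$ by Lemma \ref{lem:half}(c), which gives the upper bound in (a).

For the lower bounds take $\ep=\delta^2$ and $p=\mathbf b/|\mathbf b|$. In (a) take $\omega=\delta$ and $y'=0$ in \eqref{final}. Then $z\to0$ and $\Phi_z\to1$. In (b) fix any $z$ and $y'$ allowed in the definition of $\Mcal(Q_0)$, and choose $\omega,\gamma$ with $\omega^2+i\omega\gamma=z\sqrt\ell$. Then \eqref{final} shows that the lower limit is at least $\Lambda|\Phi_z(y')|/(1+q(y'))$. This proves (b). The number $\Mcal(Q_0)$ is finite by Theorem \ref{thm:bound}, because $\Lambda>0$.

We turn to (c). For unit balls $\det q=1$ and $|\mathbf b|=2\pi^3/3$, so $\Lambda=\pi^2/3$. For the bounds on $\Mcal$ we use Dougall's expansion and the Mehler--Dirichlet integral \cite[Chapter III]{EMOT}:
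\begin{align*}
P_{\zeta-1/2}(\cos\alpha)&=\frac{\cos\pi\zeta}\pi\sum_{n=0}^\infty(-1)^n\Big(\frac1{n+\frac12-\zeta}+\frac1{n+\frac12+\zeta}\Big)P_n(\cos\alpha)\\
&=\frac2\pi\int_0^\alpha\frac{\cos\zeta t\,dt}{\sqrt{2(\cos t-\cos\alpha)}}.
\end{align*}
The first identity and \eqref{explicit} give
\begin{equation}\label{reflect}
\Phi_z-\Phi_{-z}=\frac{2\pi\zeta}{\cos\pi\zeta}\,\cos\frac\alpha2\;P_{\zeta-1/2}(\cos\alpha).
\end{equation}
For $\Re z>0$ we have $|\Phi_{-z}|\le1$ by Lemma \ref{lem:half}(c).

Let $b=\Im\zeta>0$. The substitution $\sin(t/2)=\sin(\alpha/2)\sin\theta$ in the second identity shows that $\cos(\alpha/2)|P_{\zeta-1/2}(\cos\alpha)|\le\cosh b\alpha$. Since $|\cos\pi\zeta|\ge\sinh\pi b$,
$$\frac{|\Phi_z-\Phi_{-z}|}{1+q}\le2Q_0\,\frac{\pi b\,\cos^2(\alpha/2)\cosh b\alpha}{\sinh\pi b}.$$
The last fraction is at most $1$. To see this, put $s=\alpha^2/\pi^2$. The product formula for the cosine gives $\cos(\alpha/2)\le1-s$. The binomial theorem gives $s^n(1-s)^2\le\binom{n+2}2^{-1}\le(2n+1)^{-1}$. Now compare the Taylor coefficients in $b$ of the numerator and the denominator. Thus $\Mcal(Q_0)\le2Q_0+1$.

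Conversely, take $\alpha=0$ and $\zeta=\frac12+ib$ with $b=\frac12(Q_0^2-1)^{-1/2}$. Then $|\zeta|=Q_0b$, and \eqref{reflect} gives
$$|\Phi_z(0)|\ge2Q_0\frac{\pi b}{\sinh\pi b}-1\ge2Q_0-C.$$
This completes the proof.\qed

\section{Conclusion}

In the hydrodynamic Drude model, superfocusing between two convex particles is governed by the effective gap $\ep+2\delta$. The field saturates at the order $|\delta\ln\delta|^{-1}$. The constant is the product of a coefficient from the perfect conductor problem and a resonance factor, which for spheres is twice the quality factor up to a bounded term. The sharp dependence on the quality factor is obtained after letting $\delta\to0$, and we do not claim that the power $Q^6$ in Theorem \ref{thm:bound} is optimal. The model confines the electrons to the particles, so our results do not address tunnelling or electron spill-out.

\end{document}
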